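\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dt}{det}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Springer Fibers, Signed Shapes, and Domino Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In types $B$, $C$, and $D$, standard domino tableaux index the
irreducible components of the unipotent varieties, and those of a
fixed shape index the orbital varieties in a nilpotent orbit. We give
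a short bijective proof of both theorems. Components correspond to
paths in a graph of signed shapes, and a change of coordinates, built
from Lusztig's symbols, turns the edges of this graph into additions
of dominos. The proof uses neither cycles in tableaux nor
representations of Weyl groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $m$ with a
nondegenerate bilinear form satisfying $(v,w)=\epsilon(w,v)$, where
$\epsilon=\pm1$. Write $G$ for its isometry group, $\mathfrak g$ for
the Lie algebra of $G$, and $n=\lfloor m/2\rfloor$ for the rank. Let
$\F$ be the variety of flags $0=F_0\subset F_1\subset\dots\subset F_n$
of isotropic subspaces with $\dim F_i=i$. The flags fixed by a
unipotent element $u\in G$ form the {\it unipotent variety}, or
Springer fiber, $\F_u$. If $\mathfrak n$ is the nilradical of a Borel
subalgebra and $\calO$ is a nilpotent $G$-orbit in
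$\mathfrak g\cong\mathfrak g^*$, the irreducible components of
$\calO\cap\mathfrak n$ are the {\it orbital varieties} in $\calO$.

For the general linear group, standard Young tableaux index both the
orbital varieties and the set of components $\Irr(\F_u)$
\cite{Sp82}. Our purpose is to give a simple proof of the two
analogous theorems of Pietraho \cite{P}.

\begin{theorem}\label{thm1}
Let $u$ run over representatives of the unipotent classes of $G$. The
disjoint union of the sets $\Irr(\F_u)$ is in bijection with the set
$SDT(n)$ of standard domino tableaux with $n$ dominos.
\end{theorem}

\begin{theorem}\label{thm2}
The orbital varieties in the nilpotent $G$-orbit of Jordan type
$\lambda$ are in bijection with the set $SDT(\lambda)$ of standard
domino tableaux of shape $\lambda$.
\end{theorem}

One construction gives both results: under the first bijection,
$SDT(\lambda)$ labels a set of representatives for the orbits of the
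centralizer of $u$ on $\Irr(\F_u)$, where $u$ has type $\lambda$. In
types $B$ and $C$, one may replace $G$ by any connected group with the
same Lie algebra. In type $D$, the group is $O_{2n}$ and $\F$ consists
of two copies of the flag variety of $SO_{2n}$. This is the convention
of the example $\lambda=[3,3]$ in \cite[\S4.1]{P}, and
Theorem~\ref{thm1} requires it: $SO_6$ has $10$ components in all,
while $SDT(3)$ has $20$ elements.

The proof in \cite{P} starts from the description of $\Irr(\F_u)$ by
classes of signed domino tableaux, due to Spaltenstein \cite{Sp82} and
van Leeuwen \cite{vL}; see \cite{H} for a recent account and \cite{ES}
for two-row shapes. It constructs an injection into $SDT(n)$ by a case
analysis of the way Garfinkle's cycles \cite{G} meet clusters of
dominos, and deduces surjectivity from cardinalities known beforehand.
Domino parameterizations of orbital varieties were also found by
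McGovern \cite{M} and Trapa \cite{T}. The cardinalities alone can be
read off from Springer's representations, once the Springer
correspondence has been determined explicitly \cite{Sh,L}.

We attach signs to the rows of the intermediate shapes of a tableau,
rather than to its dominos. A component is then a path in a fixed
graph, with no equivalence relation to impose. An explicit formula
identifies this graph with the graph of domino additions, so the
bijection is computed one shape at a time and no counting is needed.
We assume only the three general facts stated in
Section~\ref{sec:facts}. In particular, we prove the form of the
Spaltenstein--van Leeuwen theorem that we use.

Several ingredients are borrowed. The induction on isotropic lines,
including the substance of Lemma~\ref{lem:line}, goes back to
\cite{Sh} and \cite[II.6]{Sp82}, and our clusters are a version of
those in \cite{vL}. The symbols of Section~\ref{sec:domino} are
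Lusztig's \cite[\S\S11--13]{L} in a different normalization, and we
pass from them to dominos by the $2$-quotient \cite[\S2.7]{JK}. The
closest antecedent of Lemma~\ref{lem:symbol} is the compatibility of
symbols with restriction of Springer representations, used in
\cite{LS} to compute the generalized Springer correspondence; see also
\cite[Appendix A]{MQYZ} for the restriction rule for $O_{2n}$. What we
add is the observation that this combinatorics applies directly to the
components, together with the short proof of Theorem~\ref{thm:signed}
that makes this possible.

\section{Preliminaries}

We collect the results to be quoted and fix notation for tableaux.

\subsection{Centralizers and Unipotent Varieties}\label{sec:facts}

Write $u=\exp x$ with $x\in\mathfrak g$ nilpotent, so that $\F_u$
consists of the $x$-stable flags. Let $\lambda$ be the Jordan type of
$x$ and let $Z$ be its centralizer in $G$. The group $Z$ preserves the
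subspaces $K_r=\ker x\cap x^{r-1}V$ for $r\geq1$. The dimension of
$K_r$ is the length $c_r$ of the $r$th column of $\lambda$.

Call an integer $r$ {\it good} if $(-1)^r=-\epsilon$, and {\it bad}
otherwise. A partition is {\it admissible} if each bad part has even
multiplicity. Give $J_r=\C[t]/(t^r)$ the form with $(t^a,t^b)=(-1)^a$
if $a+b=r-1$ and $(t^a,t^b)=0$ otherwise.

\begin{theorem}[{\cite[\S\S5.1, 6.1]{CM}, \cite[\S\S1, 3]{J}}]
\label{thm:cent}
Jordan type identifies the nilpotent $G$-orbits with the admissible
partitions of $m$. There is an orthogonal decomposition
$V=\bigoplus_{r\geq1} M_r\otimes J_r$ in which $x$ acts as $t$. Here
$M_r\cong K_r/K_{r+1}$ has a nondegenerate form, symmetric for good
$r$ and alternating for bad $r$. Moreover $Z=R\ltimes U$, where
$R=\prod_r\Isom(M_r)$ and $U$ is a unipotent group acting trivially on
every $K_r/K_{r+1}$.
\end{theorem}

For a positive good part $r$ of $\lambda$, let $\dt_r(g)=\pm1$ be the
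determinant of $g\in Z$ on $K_r/K_{r+1}$. Complex unipotent groups are
connected, so these characters identify $Z/Z^\circ$ with a product of
copies of $\{\pm1\}$, one for each such $r$.

\begin{theorem}[{\cite{Sp77}, \cite{St}, \cite[\S6.1]{CM}}]
\label{thm:dim}
Every irreducible component of $\F_u$ has dimension
$\frac12(\dim Z-n)$. If $\lambda$ has $o(\lambda)$ odd parts, this
number equals
$$d(\lambda)=\tfrac14\Bigl(\,\sum_r c_r^2-\epsilon\,o(\lambda)
-2\lfloor|\lambda|/2\rfloor\Bigr).$$
\end{theorem}

\begin{theorem}[\cite{Sp77}]\label{thm:orb}
The orbital varieties in $G\cdot x$ correspond bijectively to the
$Z$-orbits on $\Irr(\F_u)$.
\end{theorem}

The last two theorems are usually stated for $G^\circ$, which makes a
difference only in type $D$. There, an element
$g\in G\setminus G^\circ$ carries the part of $\F_u$ in one half of
$\F$ to the part of $\F_{gug^{-1}}$ in the other, and
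Theorem~\ref{thm:dim} follows. If $g$ can be chosen in $Z$, then
$G\cdot x=G^\circ\cdot x$ and $Z$ exchanges the two parts of $\F_u$.
If not, the two parts account for the two $G^\circ$-orbits in
$G\cdot x$. In both cases Theorem~\ref{thm:orb} follows from its
connected version.

\subsection{Shapes and Tableaux}

A {\it shape} is a weakly decreasing sequence of $m$ integers, called
the lengths of its rows. It is {\it admissible} if each bad integer
occurs an even number of times. We regard partitions as shapes by
appending zeros. An admissible partition of $m-2k$ gives an admissible
shape: if $0$ is bad, then the number of odd parts is congruent to $m$
modulo $2$, so the number of zeros is even. Negative lengths are
allowed only to simplify Proposition~\ref{prop:main}; they never occur
in a tableau.

For shapes $\mu$ and $\nu$, we say that $\nu/\mu$ is a {\it domino} if
$\nu$ arises from $\mu$ by adding $2$ to one row, or by adding $1$ to
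each of two adjacent rows of equal length. Put $\lambda^0=[0,\dots,0]$
for even $m$ and $\lambda^0=[1,0,\dots,0]$ for odd $m$. A {\it
standard domino tableau} of shape $\lambda^n$ is a sequence of shapes
$T=(\lambda^0,\lambda^1,\dots,\lambda^n)$ in which each
$\lambda^k/\lambda^{k-1}$ is a domino. It is {\it admissible} if every
$\lambda^k$ is.

\section{Parameterization by Signed Shapes}

\subsection{Signed Paths and Clusters}

A row is called good or bad according to its length.

\begin{definition}
A {\it signed shape} $(\lambda,s)$ is an admissible shape together
with a sign $s_i=\pm1$ for each good row $i$, such that rows of equal
length have equal signs. We write $(\lambda,+)$ if all signs are $+1$.
There is an {\it arrow} $(\mu,s')\to(\lambda,s)$ if $\lambda/\mu$ is a
domino and $s_i=s'_i$ for every row $i$ that is good in both shapes. A
{\it signed path} is a sequence
$$(\lambda^0,+)\to(\lambda^1,s^1)\to\dots\to(\lambda^n,s^n).$$
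Let $\Sigma(\lambda)$ be the set of signed paths with
$\lambda^n=\lambda$.
\end{definition}

To list the signed paths over an admissible tableau $T$, form a graph
$\Gamma_T$. Its vertices are the pairs $(k,r)$ with $r$ the length of
a good row of $\lambda^k$. Each row $i$ that is good in both
$\lambda^k$ and $\lambda^{k-1}$ gives an edge between
$(k,\lambda^k_i)$ and $(k-1,\lambda^{k-1}_i)$. Call $(k,r)$ {\it
trivial} if $k=0$ or $r=0$. A {\it cluster} is a connected component
of $\Gamma_T$ with no trivial vertex, and it is {\it open} if it has a
vertex with $k=n$.

A signed path over $T$ is a sign function on the vertices that is
constant along edges and positive for $k=0$. A vertex $(k,0)$ with
$k>0$ is joined to $(k-1,0)$, so such a function is positive at all
trivial vertices. Hence {\it a signed path over $T$ is the same thing
as a choice of one sign for each cluster.}

\begin{example}\label{ex:33}
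In type $D$, there are two admissible tableaux of shape $[3,3]$. For
$(\varnothing,[1,1],[2,2],[3,3])$, the graph consists of two isolated
vertices. For $(\varnothing,[1,1],[3,1],[3,3])$, it is a cycle of
length four. Thus $\Sigma([3,3])$ has $4+2$ elements.
\end{example}

\begin{theorem}\label{thm:signed}
There is a bijection $\Irr(\F_u)\to\Sigma(\lambda)$ under which every
$Z$-orbit contains exactly one path ending at $(\lambda,+)$.
\end{theorem}

We prove this by examining the first line of a flag and then
iterating.

\subsection{Isotropic Lines}

Let $L\subset\ker x$ be an isotropic line. Then $x$ induces a
nilpotent operator on $L^\perp/L$. Let $\mu$ be its Jordan type and
$Z'$ its centralizer in $\Isom(L^\perp/L)$. Write $H$ for the
stabilizer of $L$ in $Z$ and $\rho:H\to Z'$ for the natural
homomorphism.

\begin{lemma}\label{lem:line}
With this notation:
\begin{enumerate}
\item[(a)] The $Z$-orbit of $L$ is determined by $\mu$. Every
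admissible partition $\mu$ such that $\lambda/\mu$ is a domino arises
from some $L$.
\item[(b)] We have $\dim Z/H\leq d(\lambda)-d(\mu)$, with equality if
and only if $\lambda/\mu$ is a domino.
\item[(c)] If $\lambda/\mu$ is a domino, then $H$ is generated by
$H^\circ$ and elements $h_i$, one for each nonzero row $i$ of
$\lambda$ that is good in both $\lambda$ and $\mu$, such that
$$\dt_j(h_i)=-1\iff j=\lambda_i,\qquad
\dt_j(\rho(h_i))=-1\iff j=\mu_i.$$
Here $j$ runs over the positive good parts of $\lambda$ and of $\mu$,
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $v\in K_r\setminus K_{r+1}$ and write $v=v_0+w$, with
$0\neq v_0\in M_r\otimes t^{r-1}$ and $w\in K_{r+1}$. The module
$M_r\otimes J_r$ is free over $\C[t]/(t^r)$, so there is a
$\C[t]$-linear map $f$ from it to $\bigoplus_{j>r}M_j\otimes J_j$ with
$f(v_0)=w$. Extend $f$ by zero on the other summands. Its adjoint
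$f^*$ commutes with $x$, kills $M_r\otimes J_r$, and has image in
$M_r\otimes J_r$. In particular it kills $w\in x^rV$. Thus
$y=f-f^*\in\mathfrak g$ commutes with $x$ and satisfies $yv_0=w$ and
$yw=0$. The element $\exp y\in Z$ therefore takes $v_0$ to $v$.

So every line in $\ker x$ is $Z$-conjugate to one of the form
$\ell\otimes t^{r-1}$, with $\ell$ a line in $M_r$. By Witt's theorem,
its orbit depends only on $r$ and on whether $\ell$ is isotropic. We
assume from now on that $L$ has this form, and choose a nondegenerate
subspace $P$ of $M_r$ as follows.
\begin{itemize}
\item[$(N)$] If $\ell$ is not isotropic, put $P=\ell$. Here $r$ is
good, and $L$ is isotropic precisely when $r\geq2$.
\item[$(I)$] If $\ell$ is isotropic, let $P$ be a hyperbolic plane
containing $\ell$.
\end{itemize}
Set $W=P\otimes J_r$ and $W'=(W\cap L^\perp)/L$. Then
$$V=W\oplus W^\perp,\qquad L^\perp/L=W'\oplus W^\perp.$$
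In case $(N)$, we have $W\cap L^\perp=\ell\otimes tJ_r$, so $\mu$
arises from $\lambda$ by replacing a part $r$ by $r-2$. In case $(I)$,
we have $W\cap L^\perp=\ell\otimes J_r+P\otimes tJ_r$, so two parts
$r,r$ are replaced by $r-1,r-1$. Hence $\mu$ determines both $r$ and
the case, and with them the orbit.

Conversely, let $\mu$ be admissible and let $\lambda/\mu$ be a domino
ending in column $r$. If it is horizontal, the multiplicity of $r$
changes by one, so $r$ is good and case $(N)$ yields $\mu$. If it is
vertical, then $\dim M_r\geq2$ and case $(I)$ yields $\mu$.

(b) By the description just given, the orbit of $L$ is open in
$\mathbb P(K_r)$, except in case $(I)$ with $r$ good, when it is open
in a quadric hypersurface. Case $(I)$ lowers $c_r$ by two, and case
$(N)$ lowers each of $c_r$ and $c_{r-1}$ by one. The formula for $d$
gives
$$
\begin{array}{l|c|l}
 & \dim Z/H & d(\lambda)-d(\mu)\\ \hline
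(I),\ r\text{ good} & c_r-2 & c_r-2\\
(I),\ r\text{ bad} & c_r-1 & c_r-1\\
(N) & c_r-1 & c_r-1+\frac12(c_{r-1}-c_r).
\end{array}
$$
In case $(I)$ the two removed squares always form a domino. In case
$(N)$ they do so exactly when $c_{r-1}=c_r$.

(c) An element of $H$ preserves the image $\ell$ of $L$ in
$K_r/K_{r+1}$, so its component in $R$ preserves $L$. Hence
$H=(H\cap R)\ltimes(H\cap U)$, and the second factor is unipotent and
thus connected. Write $W^\perp=\bigoplus_j M'_j\otimes J_j$. The
stabilizer of $\ell$ in $\Isom(M_r)$ is $\{\pm1_P\}\times\Isom(M'_r)$
in case $(N)$. In case $(I)$, it is the semidirect product of
$\C^\times\times\Isom(M'_r)$ and a unipotent group. So $H$ is generated
by $H^\circ$, one reflection in each nonzero $M'_j$ with $j$ good,
and, in case $(N)$, the reflection $-1_P$.

Each of these reflections acts on $V$ as $-1$ on a single
nondegenerate Jordan block and as $1$ on its orthogonal complement.
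Thus $\dt_j$ takes the value $-1$ on it exactly when $j$ is the size
of that block. Its image under $\rho$ has the same form. A block in
$W^\perp$ is unchanged, while in case $(N)$ the block $W$ is replaced
by $W'$, of size $r-2$. Finally, the rows that are good in both
$\lambda$ and $\mu$ are the good rows missing the domino, whose
lengths are the good block sizes of $W^\perp$, and, in case $(N)$, the
row containing the domino.
\end{proof}

\subsection{From Lines to Flags}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
To $F\in\F_u$ attach the sequence $T=(\lambda^0,\dots,\lambda^n)$,
where $\lambda^k$ is the Jordan type of $x$ on
$F_{n-k}^\perp/F_{n-k}$. This divides $\F_u$ into finitely many sets
$\F_{u,T}$. By Lemma~\ref{lem:line}(a), every admissible tableau of
shape $\lambda$ is among the sequences that occur.

Fix a sequence $T$ that occurs, and a base flag $E\in\F_{u,T}$. Put
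$V_k=E_{n-k}^\perp/E_{n-k}$, and let $Z_k\subset\Isom(V_k)$ be the
centralizer of the operator induced by $x$. For $k\geq1$, the line
$L_k=E_{n-k+1}/E_{n-k}$ in $V_k$ satisfies $L_k^\perp/L_k=V_{k-1}$.
Let $H_k\subset Z_k$ be its stabilizer, with its homomorphism
$\rho:H_k\to Z_{k-1}$. Let $\iota_k$ be the identification of the
flags in $V_{k-1}$ with the flags in $V_k$ whose first line is $L_k$.
Starting from the unique flag $\pi_0$ in $V_0$, define
$$\pi_k(g_k,\dots,g_1)
=g_k\,\iota_k\bigl(\pi_{k-1}(g_{k-1},\dots,g_1)\bigr),
\qquad g_j\in Z_j.$$
Then $\pi=\pi_n$ is a morphism from
$\mathbf Z=Z_n\times\dots\times Z_1$ to $\F_u$. By
Lemma~\ref{lem:line}(a) and induction, its image is $\F_{u,T}$.

Two flags $\pi(g')$ and $\pi(g)$ have the same first line if and only
if $g'_n=g_nh_n^{-1}$ for some $h_n\in H_n$. In that case they are
equal if and only if
$$\pi_{n-1}(g'_{n-1},\dots,g'_1)
=\pi_{n-1}(\rho(h_n)g_{n-1},g_{n-2},\dots,g_1).$$
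By induction, the fibers of $\pi$ are the orbits of
$\mathbf H=H_n\times\dots\times H_1$ under the free action
\begin{equation}\label{eq:action}
g_n\mapsto g_nh_n^{-1},\qquad
g_k\mapsto\rho(h_{k+1})\,g_k\,h_k^{-1}\quad(k<n).
\end{equation}
Hence, for each connected component $C$ of $\mathbf Z$, the set
$\pi(C)$ is irreducible and constructible, of dimension
$\sum_k\dim Z_k/H_k$. By Lemma~\ref{lem:line}(b), this is at most
$d(\lambda)-d(\lambda^0)=d(\lambda)$, with equality exactly when $T$
is an admissible tableau. Two sets $\pi(C)$ and $\pi(C')$ are equal if
an element of $\mathbf H$ carries $C$ to $C'$, and are disjoint
otherwise.

Letting $T$ vary, we have divided $\F_u$ into finitely many disjoint
irreducible constructible sets. Their closures are distinct, since
each set contains a dense open subset of its closure. By
Theorem~\ref{thm:dim}, the components of $\F_u$ are the closures of
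dimension $d(\lambda)$. They therefore correspond to pairs consisting
of an admissible tableau $T$ of shape $\lambda$ and an
$\mathbf H$-orbit on $\mathbf Z/\mathbf Z^\circ$.

Fix such a $T$. Placing $\dt_r(g_k)$ at the vertex $(k,r)$ identifies
$\mathbf Z/\mathbf Z^\circ$ with the set of all assignments of signs
to the nontrivial vertices of $\Gamma_T$. By \eqref{eq:action} and
Lemma~\ref{lem:line}(c), the action of $\mathbf H$ is generated by the
following operations: choose an edge, and reverse the signs at its
nontrivial ends. These operations preserve the product of the signs in
each cluster, and the products can take any values. They also
determine the orbit. To see this, choose a rooted spanning tree in
each component of $\Gamma_T$, with a trivial root whenever possible.
Working inward from the leaves, we can make every sign away from the
roots positive, and the sign left at the root of a cluster is its
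product. An orbit is thus a choice of one sign for each cluster, that
is, a signed path over $T$. This gives the bijection.

For $z\in Z=Z_n$, we have $z\,\pi(g)=\pi(zg_n,g_{n-1},\dots,g_1)$. So
$z$ multiplies the sign of each cluster by the product of the
$\dt_r(z)$ over its vertices of the form $(n,r)$. It follows that $Z$
changes the signs of the open clusters arbitrarily and fixes the
others. Each orbit therefore has exactly one path in which all open
clusters are positive, that is, in which $s^n=+$.
\end{proof}

\section{Parameterization by Domino Tableaux}\label{sec:domino}

It remains to convert signed paths into standard domino tableaux.

\subsection{Construction of the Bijections}

Cut a signed shape $(\lambda,s)$ into {\it bands}: each good row is a
band of height one, and the rows of each bad length are grouped into
adjacent pairs, which are bands of height two. Give each band an {\it
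entry}, and form two sets $A$ and $B$, as follows.
\begin{itemize}
\item A good row $i$ has entry $\lambda_i-2i$. It is placed in $A$ if
$s_i=(-1)^{i+1}$, and in $B$ otherwise.
\item A pair of bad rows $i,i+1$ has entry $\lambda_i-2i-1$. It is
placed in both sets.
\end{itemize}
Write $A=\{a_1>a_2>\cdots\}$ and $B=\{b_1>b_2>\cdots\}$, and define
the shape $\nu=\phi(\lambda,s)$ by
\begin{equation}\label{eq:phi}
\{\nu_i-i\mid 1\leq i\leq m\}=\{a_k+2k-1\}_k\cup\{b_k+2k\}_k.
\end{equation}

\begin{proposition}\label{prop:main}
The map $\phi$ is a well-defined bijection from the set of signed
shapes onto the set of all shapes. It has the following properties.
\begin{enumerate}
\item[(a)] There is an arrow $\alpha\to\beta$ if and only if
$\phi(\beta)/\phi(\alpha)$ is a domino.
\item[(b)] $\phi(\lambda,+)=\lambda$ for every admissible shape
$\lambda$.
\end{enumerate}
\end{proposition}

The proof is given in the next subsection. We first deduce the main
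results.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Apply $\phi$ to each term of a signed path. Since
$\phi(\lambda^0,+)=\lambda^0$, Proposition~\ref{prop:main} shows that
this defines a bijection
$$\Phi:\bigsqcup_\lambda\Sigma(\lambda)\longrightarrow SDT(n),$$
where $\lambda$ runs over the admissible partitions of $m$. Together
with Theorem~\ref{thm:signed}, this proves Theorem~\ref{thm1}. By (b)
and the injectivity of $\phi$, the paths sent to $SDT(\lambda)$ are
exactly those ending at $(\lambda,+)$. By Theorem~\ref{thm:signed},
these represent the $Z$-orbits on $\Irr(\F_u)$, and
Theorem~\ref{thm:orb} now gives Theorem~\ref{thm2}.
\end{proof}

\begin{example}
We continue Example~\ref{ex:33}. A superscript denotes the sign common
to all good rows. For $[3,3]^-$, padded to six rows, we find
$A=\{-1,-7,-11\}$ and $B=\{1,-7,-11\}$. The set \eqref{eq:phi} is
$\{3,0,-3,-4,-5,-6\}$, so $\nu=[4,2]$. With $\lambda^0$ omitted, the
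six paths and their images are
$$
\begin{array}{l|l}
\text{signed path} & \text{domino tableau}\\ \hline
{[1,1]^+}\to[2,2]\to[3,3]^+ & [1,1]\subset[2,2]\subset[3,3]\\
{[1,1]^-}\to[2,2]\to[3,3]^+ & [2]\subset[2,2]\subset[3,3]\\
{[1,1]^+}\to[3,1]^+\to[3,3]^+ & [1,1]\subset[3,1]\subset[3,3]\\
{[1,1]^+}\to[2,2]\to[3,3]^- & [1,1]\subset[2,2]\subset[4,2]\\
{[1,1]^-}\to[2,2]\to[3,3]^- & [2]\subset[2,2]\subset[4,2]\\
{[1,1]^-}\to[3,1]^-\to[3,3]^- & [2]\subset[4]\subset[4,2].
\end{array}
$$
The first three lines label the orbital varieties.
\end{example}

\begin{remark*}
The only choice in the construction is a base flag for each admissible
tableau. It plays the role of the sign conventions in
\cite[\S3.4]{vL}, on which the bijections of \cite{P} depend. We do
not claim that our labels agree in general with those of \cite{P} or
\cite{M}.
\end{remark*}

\subsection{Symbols and Moves}

A {\it symbol} is an ordered pair $(A,B)$ of sets of good integers,
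with $|A|+|B|=m$, such that neither set contains two integers
differing by $2$. A {\it move} passes from one symbol to another by
replacing an element $z$ of one of the two sets by $z+2$.

\begin{lemma}\label{lem:symbol}
The map $(\lambda,s)\mapsto(A,B)$ is a bijection from signed shapes to
symbols, under which arrows correspond to moves.
\end{lemma}

\begin{proof}
All entries are good. If two consecutive bands have heights $p,p'$,
row lengths $r,r'$, and entries $z,z'$, then
\begin{equation}\label{eq:gap}
z-z'=(r-r')+p+p'.
\end{equation}
So the entries strictly decrease. Two of them differ by $2$ only if
they come from adjacent good rows of equal length. Such rows have the
same sign, so their entries go to different sets. Hence $(A,B)$ is a
symbol.

Conversely, given a symbol, list $A\cup B$ in decreasing order. Give
each element a band, of height two if it lies in $A\cap B$ and of
height one otherwise. This fixes the rows occupied by each band. The
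rules for entries then determine a bad length for each band of height
two, and a good length and a sign for each band of height one.
Consider \eqref{eq:gap}. If $z-z'\geq4$, then $r\geq r'$, with strict
inequality when $p=p'=1$. If $z-z'=2$, then no set contains both $z$
and $z'$, so $p=p'=1$, $r=r'$, and the two signs agree. We obtain a
signed shape, and the two constructions are mutually inverse.

Now consider an arrow whose domino lengthens row $i$, or rows $i$ and
$i+1$, from length $r$. There are three cases.
\begin{enumerate}
\item[(i)] The domino is horizontal. The multiplicity of $r$ changes
by one, so row $i$ is good and keeps its sign. Its entry $z=r-2i$
becomes $z+2$ and stays in the same set.
\item[(ii)] The domino is vertical and $r$ is bad. The two rows are
the first of length $r$, so they form a band, whose entry $z=r-2i-1$
lies in both sets. They become good rows with entries $z+2$ and $z$,
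in different sets. Their common sign decides which set receives $z+2$.
\item[(iii)] The domino is vertical and $r$ is good. The two rows have
entries $z+2$ and $z=r-2i-2$, in different sets. They become the last
two rows of length $r+1$, so they form a band, whose entry $z+2$ lies
in both sets.
\end{enumerate}
All other bands are unchanged, so every arrow gives a move.

Conversely, suppose that a move raises $z$ to $z+2$ in one set. The
other set contains neither of $z$ and $z+2$, or only $z$, or only
$z+2$. In the inverse construction, the bands with entries other than
$z$ and $z+2$ keep their rows, and hence their lengths and signs. The
remaining rows change as in (i), (ii), or (iii), respectively. So
every move gives an arrow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The numbers $a_k$ are good and decrease in steps of at least $4$ if
and only if the numbers $a_k+2k-1$ are bad and strictly decrease. In
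the same way, the numbers $b_k+2k$ form an arbitrary strictly
decreasing sequence of good integers. Thus the right side of
\eqref{eq:phi} is a bijection from symbols to sets of $m$ integers,
inverted by separating the two parities. The left side is a bijection
from shapes to such sets. By Lemma~\ref{lem:symbol}, $\phi$ is a
bijection.

Under this correspondence, a move replaces an element $e=\nu_i-i$ of
the set by a non-element $e+2$, and every such replacement is a move.
If $e+1$ is not in the set, this adds $2$ to row $i$ of $\nu$. If
$e+1$ is in the set, then $\nu_{i-1}=\nu_i$ and it adds $1$ to both of
these rows. Every addition of a domino has one of these two forms,
which proves (a).

Finally, suppose that all signs are positive, and assign to each row
the entry of its band. A band of height two has one odd-numbered and
one even-numbered row. So $a_k$ is the entry of row $2k-1$, and $b_k$
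is the entry of row $2k$. The right side of \eqref{eq:phi} therefore
adds $i$ to the entry of row $i$. A good row $i$ contributes
$\lambda_i-i$. A pair of bad rows $i,i+1$ contributes
$\lambda_i-i-1=\lambda_{i+1}-(i+1)$ and $\lambda_i-i$. Hence
$\nu=\lambda$, which proves (b).
\end{proof}

\end{document}
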